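\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Self-Consistent Charge Flow in the Plasma Magnetosphere of a Rotating Magnetized Neutron Star in the Braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The steady flow of charges from the polar cap of a slowly rotating neutron star in the braneworld is studied with particle inertia taken into account. Known formulae for the accelerating field and the energy losses assume that the particles move with the speed of light. This fails on the cap and on the boundary of the open field lines, where the Poisson equation is nonlinear and singular. We prove that the nonlinear three-dimensional problem in the thin flux tube, with the current on every field line unknown, has a solution whenever the Goldreich--Julian charge per unit magnetic flux is positive and grows with height. For the aligned star such growth holds when the tidal charge satisfies $Q^\ast<3MR/2$. The accelerating field of this solution is at every point at least as large as the ultrarelativistic one. The mean potential drop exceeds the ultrarelativistic value by an amount which is exactly of first order in the ratio of the plasma skin depth to the cap radius. Finally, the energy losses of the inclined star are obtained with an error estimate and with the exact dipolar field of the braneworld metric.
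\end{abstract}

\section{Introduction}

In the braneworld picture \cite{RS} matter and electromagnetic fields live on a four-dimensional surface, while gravity also feels an extra dimension. Outside a compact body the bulk can be described by a tidal charge $Q^\ast$ of either sign, which enters the metric in the same way as the square of an electric charge \cite{Dadhich,Aliev}. Neutron stars are natural objects in which to look for its effects.

A rotating magnetized neutron star draws charges from its surface \cite{GJ}. Above the polar cap they stream along the open field lines, and they are accelerated when their density departs from the Goldreich--Julian density \cite{AS}. Beskin \cite{Beskin} and Muslimov and Tsygan \cite{MT} found that the dragging of inertial frames is the main cause of this departure. The corresponding energy losses were calculated in \cite{MH}, and accelerators of finite height were treated in \cite{HM}.

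Morozova et al.\ \cite{Morozova} carried this theory over to the braneworld. They obtained the potential, the accelerating field and the energy losses of an aligned star, keeping the magnetic field in its Schwarzschild form. The exact dipolar field was later found in \cite{Turimov} and applied to the inclined star in \cite{Rayimbaev}. The same scheme is in use for other theories of gravity, most recently in \cite{Sayfiyev}.

In this scheme the speed of the particles is set equal to that of light, so that the Poisson equation is linear. The boundary conditions, however, require the potential to vanish on the cap and on the wall of the open tube. The particles are at rest there, and their true density is not given by the linear theory even approximately. Inertia has been included in the planar approximation \cite{Michel,Belob,TA}, by approximate extension to a tube of finite width \cite{FAS}, and by replacing the transverse Laplacian with a single mode \cite{Shibata,SS}. These reduced models show that inertia can change the flow qualitatively: it may oscillate or come to a stop. A related two-dimensional equation for a nonrelativistic diode, with an applied voltage and no background charge, was studied in \cite{RL} and, rigorously, in \cite{Diaz}. To our knowledge it has not been shown that the polar cap problem with inertia has a solution, or that the linear formulae approximate one.

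The present work establishes both facts. In section 2 we formulate the problem for the inclined star in the braneworld, and in section 3 we collect the properties of the linear solution. The nonlinear flow is constructed in section 4. Section 5 is devoted to upper and lower bounds for the contribution of inertia. The energy losses are found in section 6, and section 7 contains the conclusions.

We use Gaussian units, with the speed of light and the gravitational constant equal to one.

\section{Polar Cap of a Slowly Rotating Magnetized Star in the Braneworld}

To first order in the angular velocity $\Omega$, the exterior metric adopted in \cite{Morozova} is
\begin{gather}
ds^2=-A^2dt^2+A^{-2}dr^2+r^2d\theta^2+r^2\sin^2\theta\,(d\phi-\tilde\omega\,dt)^2, \label{metric}\\
A^2=1-\frac{\varepsilon}{\eta}+\frac{\varepsilon q}{\eta^2},\qquad
S\equiv1-\frac{\tilde\omega}{\Omega}=1-\frac{\kappa}{\eta^3}\Big(1-\frac q\eta\Big).\nonumber
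\end{gather}
Here $\eta=r/R$, $\varepsilon=2M/R$, $\kappa=2I/R^3$ and $q=Q^\ast/2MR$, where $M$, $R$ and $I$ are the mass, radius and moment of inertia of the star. We assume $\varepsilon<1$, $A^2(R)>0$, $S(1)>0$ and $q<3/4$. The last condition, which includes all negative tidal charges, gives
\begin{equation}
\frac{dS}{d\eta}=\frac{\kappa}{\eta^4}\Big(3-\frac{4q}{\eta}\Big)>0\qquad(\eta\ge1). \label{Sprime}
\end{equation}

From now on the angles are measured from the magnetic axis, which makes an angle $\chi<\pi/2$ with the rotation axis. The flux function of a dipole is proportional to $\Psi(r)\sin^2\theta$, where $(A^2\Psi')'=2\Psi/r^2$. One solution is $r^2-Q^\ast$. Reduction of order gives the decaying one (cf.\ \cite{Turimov}) as $\Psi=f/r$, with
\begin{equation}
f(\eta)=3\Big(1-\frac{\varepsilon q}{\eta^2}\Big)\int_0^1
\frac{y^2\,dy}{(1-\varepsilon y/\eta+\varepsilon qy^2/\eta^2)(1-\varepsilon qy^2/\eta^2)^2}. \label{f}
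\end{equation}
If $B_0$ is the field at the pole, the field near the axis and the angular radius of the open tube are
\[
B=\frac{B_0f(\eta)}{\eta^3f(1)},\qquad
\Theta^2=\Theta_0^2\,\frac{\eta f(1)}{f(\eta)},\qquad \Theta_0^2=\frac{\Omega R}{f(1)} .
\]
We label the field lines by the points $x=(\theta/\Theta)(\cos\phi,\sin\phi)$ of the unit disc $D$ and write $\xi=|x|$.

Since $\nabla\times(A\mathbf B)=0$, the Goldreich--Julian density is
\[
\rho_{GJ}=-\frac1{4\pi}\nabla\cdot\Big[\frac SA(\mathbf\Omega\times\mathbf r)\times\mathbf B\Big]
=-\frac A{4\pi}\,\mathbf B\cdot\nabla\times\Big[\frac S{A^2}\,\mathbf\Omega\times\mathbf r\Big].
\]
To first order in $\theta$ this gives $\rho_{GJ}=-\Omega BG/2\pi A$, where
\begin{equation}
G=S\cos\chi+H\Theta\,\xi\sin\chi\cos\phi,\qquad
H=S-\frac{A^4}{4}\,\frac{d\ln(f/\eta)}{d\eta}\,\frac{d}{d\eta}\Big(\frac{\eta^2S}{A^2}\Big). \label{G}
\end{equation}

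The potential in the corotating frame obeys $\nabla\cdot(A^{-1}\nabla\Phi)=-4\pi(\rho-\rho_{GJ})$ \cite{MT}. In a thin tube of cross-section $\pi r^2\Theta^2$ this equation becomes
\begin{equation}
A^2\partial_r(r^2\Theta^2\partial_r\Phi)+\Delta\Phi=-4\pi Ar^2\Theta^2(\rho-\rho_{GJ}), \label{tube}
\end{equation}
where $\partial_r$ is taken along a field line and $\Delta$ is the Laplacian in $x$. Electrons leave the surface from rest and move along the field lines with speed $v$. Conservation of charge gives
\[
\rho=-\frac{\Omega B}{2\pi A}\,\frac{j(x)}{v},
\]
with an unknown current $j$. We neglect the weight of the electrons, as is done in \cite{Belob} and in the treatment of particle motion in \cite{Morozova}. That is, we freeze the lapse at its surface value in the energy integral, so that the Lorentz factor is $\gamma=1+e\Phi/m_eA(R)$. The lapse is kept everywhere else.

Let us introduce
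\[
U=\frac{\Phi}{\Phi_\ast},\qquad \Phi_\ast=2\Omega B_0R^2\Theta_0^2,\qquad
\lambda^2=\frac{m_eA(R)}{e\Phi_\ast},\qquad z=\int_R^r\frac{dr}{Ar\Theta}.
\]
Then $\gamma=1+U/\lambda^2$, and $\lambda$ is the plasma skin depth in units of the cap radius. Equation (\ref{tube}) takes the form
\begin{equation}
\cL U\equiv U_{zz}+\beta(z)U_z+\Delta U=j(x)\,g(U)-G(x,z), \label{main}
\end{equation}
where $\beta=d\ln(r\Theta/A)/dz$ and
\[
g(U)=\frac1v=p'(U),\qquad p(U)=\sqrt{U^2+2\lambda^2U}.
\]
The function $g$ decreases from $+\infty$ to $1$. In \cite{MT,Morozova} the factor $\Theta^2$ stands outside the radial derivative in (\ref{tube}). This changes only $\beta$, and our results cover both forms.

The accelerating field is $E_\parallel=-\Phi_\ast E/Ar\Theta$, where $E\equiv U_z$. We consider the cylinder $\cC=D\times(0,h)$, whose top lies at a radius $\eta_h$, with the usual boundary conditions \cite{HM}:
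\begin{equation}
U=0\ \text{ on the cap $z=0$ and the wall $\xi=1$},\qquad
E=0\ \text{ on the cap and the top $z=h$}. \label{bc}
\end{equation}
The second condition on the cap is the one which determines $j$.

In sections 3--5 the functions $\beta$ and $G$ may be any smooth functions on $\overline\cC$ such that, for some $\Lambda\ge1$ and $\delta>0$,
\begin{equation}
|\beta|,|\beta'|\le1,\qquad \Lambda^{-1}\le G\le\Lambda,\qquad |\nabla G|,|\cL G|\le\Lambda,\qquad G_z\ge\delta . \label{hyp}
\end{equation}
Here and below $\nabla=(\nabla_\perp,\partial_z)$ is the Euclidean gradient in $(x,z)$. We also take $\lambda\le1$ and $h\ge2$. The letters $c$ and $C$ denote positive constants which depend only on $\Lambda$. Note that $\delta h\le\Lambda$.

\section{Ultrarelativistic Flow Along the Open Field Lines}

The unknown current is removed by differentiation along the field lines. One has $\partial_z\cL U=\cM E$, where the operator $\cM$ and its adjoint are
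\[
\cM=\cL+\beta',\qquad \cM^\ast=\partial_z^2-\beta\partial_z+\Delta .
\]
With $b=\exp\int_0^z\beta\,dz$ one finds $b\,\cM E=\cM^\ast(bE)$. Thus all three operators obey the comparison principle. We shall often use the function $\tau=(1-\xi^2)/4$, for which $\cL\tau=\cM^\ast\tau=-1$ and $\cM\tau\le-3/4$.

We need the following standard facts about these operators \cite[Chapters 6 and 9]{GT}. A solution with bounded source belongs locally to the Sobolev space $W^{2,k}$ for every $k<\infty$, and hence to $C^{1,\alpha}$. Its local norms are bounded by the suprema of the solution and of the source. This holds up to smooth parts of the boundary on which the solution vanishes. It also holds up to an end of $\cC$, edge included, on which the solution or its normal derivative vanishes, as one sees by odd or even reflection in that end. If the source is H\"older continuous, the solution is $C^{2,\alpha}$ away from the edges. The constants in the local estimates do not depend on $h$.

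For $g\equiv1$ the problem (\ref{main}), (\ref{bc}) is solved by
\begin{equation}
\cM E_0=-G_z,\quad E_0|_{\partial\cC}=0,\qquad U_0=\int_0^zE_0\,dz,\qquad j_0=G(x,0)+\partial_zE_0(x,0). \label{lin}
\end{equation}
Indeed, integrating the first equation in $z$ gives $\cL U_0=j_0-G$. This is the solution which is usually approximated by Fourier--Bessel series \cite{MT,HM,Morozova}.

Put $\zeta=\tanh z\,\tanh(h-z)$. Since $|\cM(\tau\zeta)|\le C$, comparison with multiples of $\tau\zeta$ and $\tau$ gives $c\delta\tau\zeta\le E_0\le\frac43\tau\max G_z$. Consequently
\begin{equation}
U_0\ge c\,\delta\,\tau\min(z^2,z),\qquad |\nabla E_0|\le C\max G_z,\qquad j_0\ge\Lambda^{-1}. \label{linbounds}
\end{equation}
In the same way, the solution of $\cM^\ast Z=-1$, $Z|_{\partial\cC}=0$, satisfies
\begin{equation}
c\,\tau\zeta\le Z\le\tau,\qquad|\nabla Z|\le C. \label{Z}
\end{equation}

\section{Nonlinear Flow Along the Open Field Lines}

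We now show that the flow with inertia exists.

\medskip\noindent
\emph{Assume (\ref{hyp}) and put $K=25\Lambda$. There are a measurable current $0\le j\le K$ and a potential $U$, locally in $W^{2,k}$ for all $k<\infty$, such that $U$ and $E=U_z$ are continuous on $\overline\cC$, equation (\ref{main}) holds almost everywhere, the conditions (\ref{bc}) hold, and}
\begin{equation}
E_0\le E\le\sqrt{2Kp(U)},\qquad U_0\le U\le\Lambda\tau . \label{result1}
\end{equation}

The idea is to give the electrons a small initial speed and to replace the condition $E=0$ on the cap by a steep emission law. Penalization of this condition is known in the theory of the one-dimensional diode \cite{DR}. The field on the cap is then shown to be small, and the regularization is removed.

For $0<a\le\lambda^2$ let
\[
g_a(U)=g(U+a),\qquad p_a(U)=p(U+a)-p(a),\qquad F(E)=K\min\{1,\max(E,0)/a\}.
\]
By concavity $p_a(U)\le p(U)\le U+\lambda^2$. For $\tilde U\in C^1(\overline\cC)$ let $\tilde U^\sharp(x,z)$ be the maximum of $\max(\tilde U(x,z'),0)$ over $0\le z'\le z$. Consider the linear problem
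\begin{equation}
\cL U=F\big(\tilde U_z(x,0)\big)\,g_a(\tilde U^\sharp)-G, \label{map}
\end{equation}
with $U=0$ on the cap and the wall and $U_z=0$ on the top. It has a unique solution, since $\cL U=b^{-1}(bU_z)_z+\Delta U$ is coercive. The source depends continuously on $\tilde U$ and is bounded by $Kg(a)+\Lambda$. Hence $\tilde U\mapsto U$ is a continuous map of $C^1(\overline\cC)$ into a compact subset, and by Schauder's theorem it has a fixed point.

Let $U$ be a fixed point, $E=U_z$ and $j=F(E(x,0))$. The source is H\"older continuous, so $U$ is $C^{2,\alpha}$ up to the open cap. There $\Delta U=0$, and therefore
\begin{equation}
E_z+\beta E=jg(a)-G\qquad(z=0). \label{robin}
\end{equation}
The function $U^\sharp$ is Lipschitz and nondecreasing in $z$. Thus $\cM E=j\,\partial_zg_a(U^\sharp)-G_z$ is bounded and negative. Also $E=0$ on the wall and the top. A negative minimum of $bE$ would then be attained on the open cap. At such a point $j=0$, and (\ref{robin}) gives $(bE)_z=-G<0$, which is impossible. So $E\ge0$, $U^\sharp=U$, and
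\begin{equation}
\cL U=jg_a(U)-G,\qquad \cM E=jg_a'(U)E-G_z . \label{reg}
\end{equation}
In particular $E$ is $C^2$ inside $\cC$. Since $\cM(E-E_0)\le0$ and $E\ge E_0$ on the boundary, we obtain $E\ge E_0$ and $U\ge U_0$.

Next, $\cL U\ge-\Lambda$. The function $(1-e^{-3z})(2-\xi^2)/4$ is nonnegative, increases with $z$, and its image under $\cL$ is at most $-1$. Comparison with it and with $\tau$ gives
\begin{equation}
U\le\Lambda\tau,\qquad U\le\tfrac12\Lambda(1-e^{-3z}),\qquad E_\ast\equiv\max_DE(x,0)\le\tfrac32\Lambda . \label{upper}
\end{equation}

The main step is to prove that $E_\ast<a$, so that the emission law never saturates. We apply the maximum principle to a modified first integral of the planar flow, in the manner of the $P$-function method \cite{Sperb}. Put $E_1=\max(E_\ast,a)\le2\Lambda$ and define
\begin{gather*}
V(U)=\sqrt{E_1^2+2Kp_a(U)},\qquad T(U)=2V(U)+4U,\\
Y=\tfrac12V^2-GU-\int_0^UT\,dU,\qquad s=\frac{\partial Y}{\partial U}=Kg_a-G-T,\qquad \cP=\tfrac12E^2-Y .
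\end{gather*}
In the range $0\le U\le\Lambda/4$ one has $p_a\le2\Lambda$, $V^2\le104\Lambda^2$ and $T\le22\Lambda$. We claim that in this range
\begin{equation}
s\ge2\Lambda,\qquad Y>sU,\qquad sV\le2YV' . \label{three}
\end{equation}
The first inequality follows from $g_a\ge1$ and $K=25\Lambda$. The second holds because $Y$ is concave in $U$ and positive at $U=0$. Since $VV'=Kg_a$, the third is equivalent to
\[
Kg_a\int_0^U(G+T)\,dU\le\tfrac12V^2(G+T).
\]
This is true because $T$ increases and $Kg_aU\le Kp_a\le V^2/2$.

From (\ref{reg}) we have
\begin{align*}
\cL(\tfrac12E^2)&=|\nabla E|^2+jg_a'E^2-EG_z-\beta'E^2,\\
\cL Y&=s\,(jg_a-G)+(Kg_a'-T')|\nabla U|^2-2\nabla G\cdot\nabla U-U\cL G .
\end{align*}
Using $j\le K$, $g_a'<0$, $T'>0$, $|\nabla U|^2\ge E^2$ and $jg_a-G\le s+T$, we get
\begin{multline}
\cL\cP\ge\big[E_z^2-s^2+EG_z\big]+\big[|\nabla_\perp E|^2+2\nabla_\perp G\cdot\nabla_\perp U\big]\\
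+\big[T'E^2-sT\big]+\big[U\cL G-\beta'E^2\big]. \label{LP}
\end{multline}
Suppose that $\cP$ has a positive maximum inside $\cC$. At that point
\[
E^2>2Y>2sU,\qquad E\nabla E=s\nabla U-U\nabla G .
\]
We estimate the four brackets in turn. Since $E_z=s-UG_z/E$, the first is at least $G_z(E^2-2sU)/E\ge0$. After elimination of $\nabla_\perp U$ the second equals
\[
|\nabla_\perp E|^2+\frac{2E}{s}\nabla_\perp G\cdot\nabla_\perp E+\frac{2U}{s}|\nabla_\perp G|^2
\ge-\frac{E^2|\nabla_\perp G|^2}{s^2}\ge-\frac{E^2}{4}.
\]
By (\ref{three}) the third is $2(V'E^2-sV)+4(E^2-sU)\ge2E^2$. The fourth is at least $-\Lambda E^2/2s-E^2\ge-5E^2/4$. Altogether $\cL\cP\ge E^2/2>0$, which cannot happen at a maximum.

On the wall and the top $\cP=-Y<0$, and on the cap $\cP=(E^2-E_1^2)/2\le0$. Hence $\cP\le0$ in the whole cylinder.

Assume now that $E_\ast\ge a$. The value $E_\ast=E_1$ is attained at a point of the open cap, where $j=K$ and $\cP=0$. At this point $s=Kg(a)-G-2E_1$, and (\ref{robin}) gives
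\[
\cP_z=E\,(E_z-s)=(2-\beta)E_1^2>0 .
\]
This contradicts $\cP\le0$. Therefore $E_\ast<a$, $E_1=a$, and the inequality $\cP\le0$ yields
\begin{equation}
E^2\le a^2+2Kp(U). \label{grad}
\end{equation}

It remains to let $a\to0$. Denote the above solution by $U_a$, $E_a$, $j_a$. Since $U_a\ge U_0$, the sources $j_ag_a(U_a)$ are bounded, uniformly in $a$, on compact subsets of $D\times(0,h]$. Along a subsequence, $U_a\to U$ in $C^1$ and weakly in $W^{2,k}$ on these subsets, and $j_a\to j$ in the weak-$\ast$ topology of $L^\infty(D)$. The factor $g_a(U_a)$ converges locally uniformly. So the limit satisfies (\ref{main}), the condition on the top, and (\ref{result1}). By (\ref{upper}), $U$ tends to zero uniformly at the cap and the wall, and by (\ref{result1}) so does $E$. This completes the proof.

The argument does not require $\lambda$ to be small compared with any other parameter. It also applies to $h<2$, since it uses only that $E_0>0$ inside $\cC$. Note that $j$ cannot vanish on an open part of the cap. Otherwise $U$ would be smooth up to that part, with $U=U_z=0$ and $U_{zz}=-G<0$, contrary to $U>0$.

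\section{Contribution of Particle Inertia to the Accelerating Field}

By (\ref{result1}), inertia does not weaken the accelerating field at any point. We now find the size of its contribution.

\medskip\noindent
\emph{Let $\lambda\le\delta$. The flow constructed in section 4 satisfies}
\begin{equation}
\int_\cC|E-E_0|=\int_D(U-U_0)\big|_{z=h}\,d^2x\le\frac{C\lambda}{\sqrt\delta}, \label{result2}
\end{equation}
\emph{and, for every $\psi\in W^{2,2}(D)$ which vanishes on $\partial D$ and has a bounded Laplacian,}
\begin{equation}
\Big|\int_D(j-j_0)\,\psi\,d^2x\Big|\le\frac{C\lambda}{\sqrt\delta}\,\sup|\Delta\psi| . \label{result3}
\end{equation}
\emph{If moreover $\lambda$ is below a constant depending only on $\Lambda$, then}
\begin{equation}
\int_D(U-U_0)\big|_{z=h}\,d^2x\ge c\lambda . \label{result4}
\end{equation}

It is enough to prove these estimates for $U_a$ and $j_a$, since they pass to the limit by bounded and weak-$\ast$ convergence. Put $z_1=\lambda/\sqrt\delta$, so that $c\lambda\le z_1\le\sqrt\lambda\le1$. The excess of charge caused by the finite speed of the electrons is
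\[
n=j_a\,[g_a(U_a)-1].
\]
It is nonnegative and nonincreasing in $z$. We first bound its integral.

By (\ref{grad}), $E_a\le C\sqrt{U_a+\lambda^2}$. Integration from the cap gives
\begin{equation}
U_a\le C(\lambda+z)^2,\qquad E_a\le C(\lambda+z). \label{near}
\end{equation}
Let us integrate the first equation (\ref{reg}) over $D\times(0,z_1)$. The outward derivative of $U_a$ on the wall is nonpositive, and $E_a\ge0$ on the cap. Hence
\[
\int_{z<z_1}n\le\int_{z<z_1}(G+\beta E_a)+\int_DE_a(x,z_1)\,d^2x\le Cz_1 .
\]
Above this layer we use the elementary inequality
\begin{equation}
g(U)-1=\frac{1}{\gamma v\,(\gamma+\gamma v)}\le\Big(\frac{\lambda^2}{U}\Big)^{3/4}, \label{tail}
\end{equation}
which holds because $\gamma v\ge\max\{(\gamma-1)^{1/2},\gamma-1\}$. The function $\tau^{-3/4}$ is integrable over $D$. So $U_a\ge U_0$ and (\ref{linbounds}) give
\[
\int_{z>z_1}n\le C\lambda^{3/2}\delta^{-3/4}\big(z_1^{-1/2}+h^{1/4}\big)\le Cz_1 ,
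\]
where we have used $h\le\Lambda/\delta$ and $\lambda\le\delta$. Thus $\int_\cC n\le Cz_1$.

The difference of the fields obeys $\cM(E_a-E_0)=n_z$, and it vanishes on the wall and the top. Green's identity with the function $Z$ of (\ref{Z}) reads
\begin{equation}
\int_\cC(E_a-E_0)=\int_\cC nZ_z+\int_DE_a(x,0)\,Z_z(x,0)\,d^2x . \label{green}
\end{equation}
The right-hand side is at most $C(z_1+a)\le Cz_1$. This proves (\ref{result2}). Because $U_a-U_0$ is nonnegative and nondecreasing in $z$, the same bound holds for its integral over $D$ at every height.

For the current we use $\cL(U_a-U_0)=j_a-j_0+n$. Multiply this equation by $\vartheta(z)\psi(x)$, where $\vartheta$ is a fixed smooth function of unit integral supported in $(0,2)$, and integrate by parts:
\[
\int_D(j_a-j_0)\psi\,d^2x=\int_\cC(U_a-U_0)\big[(\vartheta''-(\beta\vartheta)')\psi+\vartheta\Delta\psi\big]-\int_\cC n\vartheta\psi .
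\]
Since $|\psi|\le\tau\sup|\Delta\psi|$, both terms are bounded by $Cz_1\sup|\Delta\psi|$. This proves (\ref{result3}).

For the lower bound, note that the last term of (\ref{green}) is nonnegative and that the first equals $\int_\cC Z(-n_z)$. Keep only the layer $\lambda<z<1$, in which $Z\ge c\lambda\tau$. Then
\[
\int_\cC(E_a-E_0)\ge c\lambda\int_D\tau\,[n(x,\lambda)-n(x,1)]\,d^2x .
\]
By (\ref{near}), $U_a+a\le C\lambda^2$ at $z=\lambda$, so that $n(x,\lambda)\ge cj_a$. The estimate (\ref{result3}) with $\psi=\tau$, together with (\ref{linbounds}), gives $\int_D\tau j_a\ge c-C\sqrt\lambda$. Finally, (\ref{linbounds}) and (\ref{tail}) give $\int_D\tau\,n(x,1)\le C(\lambda^2/\delta)^{3/4}\le C\lambda^{3/4}$. For small $\lambda$ we arrive at (\ref{result4}).

In a given tube, therefore, inertia raises the mean potential drop by an amount of order $\lambda\Phi_\ast$, and neither bound can be improved in its power of $\lambda$. This is the scale suggested by the planar solution of Michel \cite{Michel} when it is cut off at the height of one cap radius \cite{FAS}.

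\section{Energy Losses of the Star in the Braneworld}

We return to the metric (\ref{metric}). Fix $\varepsilon$, $\kappa$, $q$, the inclination $\chi<\pi/2$ and the radius $\eta_h>1$, and let $\Theta_0$ be small. In this section the constants may depend on these fixed parameters, but not on $\Theta_0$ or $\lambda$.

Put $\Gamma(z)=S\cos\chi$. Since $d/dz=A\eta\Theta\,d/d\eta$, equations (\ref{Sprime}) and (\ref{G}) give
\[
c\Theta_0\le\Gamma'\le C\Theta_0,\qquad \beta,\ G-\Gamma,\ \nabla_\perp G=O(\Theta_0),\qquad
\beta',\ G_z-\Gamma',\ \Gamma'',\ \cL G=O(\Theta_0^2),
\]
and $h$ is of order $1/\Theta_0$. Hence the conditions (\ref{hyp}) hold with $\delta=c\Theta_0$, and the self-consistent flow exists. For the aligned star $G=\Gamma$, and the inequalities $G>0$ and $G_z>0$ hold at all heights whatever the value of $\Theta_0$.

The linear solution has a simple form in this limit. By (\ref{lin}) and (\ref{linbounds}), $j_0=\Gamma(0)+O(\Theta_0)$. The difference $w=U_0-[\Gamma(z)-\Gamma(0)]\tau$ vanishes on the cap and the wall, and it satisfies
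\[
\cL w=j_0-\Gamma(0)+\Gamma-G-\tau(\Gamma''+\beta\Gamma')=O(\Theta_0),\qquad w_z|_{z=h}=O(\Theta_0).
\]
The function $\tau+e^{z-h}(2-\xi^2)$ is nonnegative, its image under $\cL$ is at most $-1$, and its derivative on the top is at least $1$. Comparison gives $|w|\le C\Theta_0$. Combining this with (\ref{result1}), we find at every point of the tube
\begin{equation}
\Phi\ge\frac{\Omega B_0R^2\Theta_0^2}{2}\Big\{\kappa\Big[1-\frac1{\eta^3}-q\Big(1-\frac1{\eta^4}\Big)\Big](1-\xi^2)\cos\chi-C\Theta_0\Big\}. \label{Phi}
\end{equation}
For $\lambda\le\delta$, the estimate (\ref{result2}) shows that the two sides differ by $\Phi_\ast\,O(\Theta_0+\lambda/\sqrt{\Theta_0})$ in the mean over any cross-section. For $\chi=0$ the leading term has the form obtained in \cite{Morozova} under the assumption $v=1$.

The power given to the particles in the two open tubes, as measured at infinity, is the integral of $-A\rho v\Phi$ over their upper cross-sections:
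\[
L_p=\frac{12}{\pi}\,\dot E_{rot}\int_DjU\big|_{z=h}\,d^2x,\qquad
\dot E_{rot}=\frac{\Omega^4B_0^2R^6}{6f^2(1)} .
\]
Write $jU-j_0U_0=j(U-U_0)+(j-j_0)U_0$. The first term is controlled by (\ref{result2}) and $j\le K$. The second is controlled by (\ref{result3}) with $\psi=U_0|_{z=h}$, whose Laplacian $j_0-G-\partial_zE_0$ is bounded. Since $\int_D\tau\,d^2x=\pi/8$, we obtain for $\lambda\le c\Theta_0$
\begin{equation}
L_p=\frac32\,\dot E_{rot}\cos^2\chi\,(1-\kappa_1)(\kappa_1-\kappa_h)
\Big[1+O(\Theta_0)+O\Big(\frac{\lambda}{\sqrt{\Theta_0}}\Big)\Big], \label{Lp}
\end{equation}
where
\[
\kappa_1=\kappa(1-q),\qquad \kappa_h=\frac{\kappa}{\eta_h^3}\Big(1-\frac q{\eta_h}\Big).
\]
For a period of $1$~s, $B_0=10^{12}$~G, $R=10$~km, $\varepsilon=0.4$ and $q=0$, the two small parameters are $\Theta_0\approx0.012$ and $\lambda/\sqrt{\Theta_0}\approx1.4\times10^{-3}$. We have not evaluated the constants which multiply them.

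For $\chi=0$ and large $\eta_h$ the leading term of (\ref{Lp}) has the form found in \cite{MH,Morozova}, but with the function (\ref{f}) in $\dot E_{rot}$. The importance of the exact field was pointed out in \cite{Turimov,Rayimbaev}, and its effect here can be made explicit. Differentiation of (\ref{f}) at $q=0$ gives
\[
\frac{\partial f(1)}{\partial q}=-\frac{3}{\varepsilon^2}\Big[\frac{\varepsilon}{1-\varepsilon}-\ln(1-\varepsilon)-2\varepsilon f(1)\Big].
\]
At fixed $M$, $R$, $I$, $\Omega$ and $B_0$, and with $\kappa_h$ neglected, the leading term of (\ref{Lp}) then satisfies
\begin{equation}
\frac{\partial\ln L_p}{\partial q}\Big|_{q=0}=-\frac{1-2\kappa}{1-\kappa}-2\,\frac{\partial\ln f(1)}{\partial q}. \label{slope}
\end{equation}
Only the first term is contained in \cite{Morozova}. For $\varepsilon=0.4$ and $\kappa=0.15$ the two terms are $-0.82$ and $+0.56$, so that the effect of the tidal charge is about three times weaker than the first term suggests. For $\varepsilon=0.5$ and $\kappa=0.18$ they are $-0.78$ and $+0.85$, and the effect changes sign. If the magnetic moment is held fixed instead of $B_0$, the second term is absent.

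\section{Conclusion}

We have studied the polar cap of a slowly rotating neutron star in the braneworld without assuming that the emitted particles move with the speed of light. The nonlinear problem for the potential and the current has a steady solution in which the particles start from rest and are accelerated along every open field line in the interior of the tube. The essential condition is that the Goldreich--Julian charge per unit flux be positive and grow with height. For $Q^\ast<3MR/2$ this growth is provided by the dragging of inertial frames.

The ultrarelativistic solution is a pointwise lower bound for the accelerating field and the potential of this flow. Its error in the mean potential drop is exactly of first order in the skin depth, and the energy losses (\ref{Lp}) now follow from the nonlinear problem with an estimate of the error. The proofs use the spacetime only through the conditions (\ref{hyp}). They therefore apply equally to general relativity and to other metrics of the form (\ref{metric}) in which $\tilde\omega$ is below $\Omega$ and has a negative radial derivative.

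These results concern the thin-tube equation, with the weight of the particles and pair creation neglected. We have not proved that the flow is unique or stable. As in all steady models, the current is selected by the cap, whereas a magnetosphere filled with pairs imposes a current of its own \cite{Gralla}, which can make the flow time dependent \cite{Belob,TA}. The stability of the solution found here is a natural subject for further work.

\begin{thebibliography}{99}
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690 (1999).
\bibitem{Dadhich} N. Dadhich, R. Maartens, P. Papadopoulos and V. Rezania, Phys. Lett. B {\bf 487}, 1 (2000).
\bibitem{Aliev} A. N. Aliev and A. E. G\"umr\"uk\c{c}\"uo\u{g}lu, Phys. Rev. D {\bf 71}, 104027 (2005).
\bibitem{GJ} P. Goldreich and W. H. Julian, Astrophys. J. {\bf 157}, 869 (1969).
\bibitem{AS} J. Arons and E. T. Scharlemann, Astrophys. J. {\bf 231}, 854 (1979).
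\bibitem{Beskin} V. S. Beskin, Sov. Astron. Lett. {\bf 16}, 286 (1990).
\bibitem{MT} A. G. Muslimov and A. I. Tsygan, Mon. Not. R. Astron. Soc. {\bf 255}, 61 (1992).
\bibitem{MH} A. G. Muslimov and A. K. Harding, Astrophys. J. {\bf 485}, 735 (1997).
\bibitem{HM} A. K. Harding and A. G. Muslimov, Astrophys. J. {\bf 508}, 328 (1998).
\bibitem{Morozova} V. S. Morozova, B. J. Ahmedov, A. A. Abdujabbarov and A. I. Mamadjanov, arXiv:1004.4111 (2010).
\bibitem{Turimov} B. V. Turimov, B. J. Ahmedov and A. A. Hakimov, Phys. Rev. D {\bf 96}, 104001 (2017).
\bibitem{Rayimbaev} J. Rayimbaev, B. Turimov and B. Ahmedov, Int. J. Mod. Phys. D {\bf 28}, 1950128 (2019).
\bibitem{Sayfiyev} S. Sayfiyev et al., arXiv:2609.28428 (2026).
\bibitem{Michel} F. C. Michel, Astrophys. J. {\bf 192}, 713 (1974).
\bibitem{Belob} A. M. Beloborodov, Astrophys. J. {\bf 683}, L41 (2008).
\bibitem{TA} A. N. Timokhin and J. Arons, Mon. Not. R. Astron. Soc. {\bf 429}, 20 (2013).
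\bibitem{FAS} W. M. Fawley, J. Arons and E. T. Scharlemann, Astrophys. J. {\bf 217}, 227 (1977).
\bibitem{Shibata} S. Shibata, Mon. Not. R. Astron. Soc. {\bf 287}, 262 (1997).
\bibitem{SS} N. Sakai and S. Shibata, Astrophys. J. {\bf 584}, 427 (2003).
\bibitem{RL} A. Rokhlenko and J. L. Lebowitz, Phys. Rev. Lett. {\bf 91}, 085002 (2003).
\bibitem{Diaz} J. I. D\'iaz, arXiv:2511.05677 (2025).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edn. (Springer, 1983).
\bibitem{DR} P. Degond and P.-A. Raviart, Asymptotic Anal. {\bf 6}, 1 (1992).
\bibitem{Sperb} R. P. Sperb, \emph{Maximum Principles and Their Applications} (Academic Press, 1981).
\bibitem{Gralla} S. E. Gralla, A. Lupsasca and A. Philippov, Astrophys. J. {\bf 833}, 258 (2016).
\end{thebibliography}

\end{document}
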